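\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Heis}{\mathbf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Khintchine and Dirichlet in Carnot groups]{Khintchine's theorem and the failure of Dirichlet's theorem in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J83, Secondary 22E25, 11J54, 53C17}
\keywords{Carnot group, Diophantine approximation, Heisenberg group, Riesz product}

\begin{document}

\begin{abstract}
Lukyanenko and Vandehey showed that almost every point of a rational Carnot group of Hausdorff dimension $Q$ has irrationality exponent $1+1/Q$. For every non-abelian group we replace the power function by an arbitrary one. We prove Khintchine, Duffin--Schaeffer and Jarn\'ik theorems without monotonicity, and count the approximations with square-root error, up to logarithms.

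We then ask what holds at every point. Dirichlet's theorem holds with exponent $1/Q$ only in abelian groups. In the Heisenberg group $\Heis^n$ the correct exponent lies between $1/(2Q+2)$ and $1/(2Q-3)$. Finally, for large $n$ we construct points of $\Heis^n$ with irrationality exponent at most $1+1/((1+c)Q)$, where $c>0$ is absolute.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Carnot groups and the metric theory}
Let $G$ be a rational Carnot group of Hausdorff dimension $Q$, with integer lattice $\Gamma=G(\Z)$ and dilations $\delta_q$. Let $d$ be any homogeneous metric on $G$, and let $V$ be the volume of its unit ball (definitions are in \S\ref{sec:defs}). The rational points of $G$ are the points $\delta_q^{-1}p$ with $q\in\N$ and $p\in\Gamma$, and the least admissible $q$ is the \emph{height}. The \emph{irrationality exponent} $\alpha(g)$ of $g\in G$ is the supremum of those $\alpha$ for which
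\[ d(g,\delta_q^{-1}p)<q^{-\alpha} \]
can be solved in $p\in\Gamma$ for infinitely many $q$.

The main theorem of Lukyanenko and Vandehey \cite[Theorem 1.1]{LV} says that, for almost every $g$, there are infinitely many solutions exactly when $\alpha\le 1+1/Q$. At the critical exponent they also count the solutions, asymptotically for weighted infinity metrics and up to constants for other metrics. Our first result allows any rate of approximation, any homogeneous metric, moving targets, and fractions in lowest terms. The hypothesis $Q\ge3$ excludes only $\R$ and $\R^2$.

\begin{thm}[Khintchine and Duffin--Schaeffer theorems, with a count]\label{thm:count}
Suppose $Q\ge3$. Let $\psi:\N\to[0,\infty)$ be bounded, let $(z_q)$ be any sequence in $G$, and put $\Psi(N)=\sum_{q\le N}\psi(q)^Q$. Let $A(g,N)$ count the pairs $(q,p)\in\N\times\Gamma$ with
\[ q\le N,\qquad d\bigl(g,\delta_q^{-1}(p*z_q)\bigr)<\psi(q)/q . \]
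Let $A^*(g,N)$ count the rational points of height $q\le N$ whose distance from $g$ is less than $\psi(q)/q$.

If $\Psi$ is bounded, then for almost every $g$ both counts are bounded. Otherwise, for every $\epsilon>0$ and almost every $g$,
\begin{align*}
A(g,N)&=V\Psi(N)+O\bigl(\Psi(N)^{1/2}(\log\Psi(N))^{3/2+\epsilon}\bigr),\\
A^*(g,N)&=V\sum_{q\le N}\psi(q)^Q\prod_{\substack{\ell\mid q\\ \ell\text{ prime}}}(1-\ell^{-Q})+O\bigl(\Psi(N)^{1/2}(\log\Psi(N))^{3/2+\epsilon}\bigr).
\end{align*}
\end{thm}

Let $W(\psi)$ be the set of $g$ with $d(\delta_qg,\Gamma)<\psi(q)$ for infinitely many $q$. Passing to $\min(\psi,1)$, we see that for \emph{every} $\psi$ this set is null or conull according as $\sum\psi(q)^Q$ converges or diverges. We can also measure the exceptional sets on both sides of $1+1/Q$. Hausdorff measures $\mathcal H^t$ and dimensions refer to $d$.

\begin{thm}[Jarn\'ik theorem and exceptional sets]\label{thm:jarnik}
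Suppose $Q\ge3$.
\begin{enumerate}
\item Let $0<t<Q$ and $\psi:\N\to[0,\infty)$. Then $\mathcal H^t(W(\psi))$ is zero if $\sum q^{Q-t}\psi(q)^t$ converges, and is infinite otherwise.
\item If $\alpha\ge1+1/Q$, then $\dim\{g:\alpha(g)=\alpha\}=(Q+1)/\alpha$.
\item If $1\le\alpha<1+1/Q$, then $\dim\{g:\alpha(g)\le\alpha\}\le 2Q-(Q+1)/\alpha<Q$.
\end{enumerate}
\end{thm}

\subsection{Approximating every point}
In $\R^Q$, Dirichlet's theorem gives $\min_{q\le N}d(\delta_qg,\Gamma)\ll N^{-1/Q}$, and hence $\alpha(g)\ge1+1/Q$, at every point. The strongest form of the theorem of Lukyanenko and Vandehey would assert the same in all Carnot groups. Both assertions turn out to be false. Write $\mathfrak g_1,\mathfrak g_2$ for the first two layers of the Lie algebra, and $n_1=\dim\mathfrak g_1$. The Heisenberg group $\Heis^n$ has $n_1=2n$ and $Q=2n+2$.

\begin{thm}[Dirichlet exponent]\label{thm:dirichlet}\leavevmode
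\begin{enumerate}
\item Uniformly for $g\in\Heis^n$ and $N\ge1$, we have
\[ \min_{q\le N}d(\delta_qg,\Gamma)\ll N^{-1/(2Q+2)}. \]
\item Let $G$ be non-abelian and put $\theta=1/(Q+n_1-1)$, so that $\theta<1/Q$. For each large $N$ there is $g\in G$ with
\[ \min_{q\le N}d(\delta_qg,\Gamma)\gg N^{-\theta}. \]
For a residual set of $g$, this minimum exceeds $N^{-\theta}/\log N$ for infinitely many $N$.
\end{enumerate}
\end{thm}

In $\Heis^n$ we have $\theta=1/(2Q-3)$, so the Dirichlet exponent is asymptotically half of what the volume predicts. Part (2) concerns isolated scales $N$. To lower the irrationality exponent one needs an obstruction at all scales at once, and this is harder to arrange.

\begin{thm}[Points below the Diophantine exponent]\label{thm:low}
Let $G$ be non-abelian with $n_1\ge10^6$. Let $R$ be the largest rank of an alternating form $\chi([\cdot,\cdot])$ on $\mathfrak g_1$, where $\chi\in\mathfrak g_2^*$. Then a dense set of $g\in G$ satisfies
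\[ \alpha(g)\le 1+\frac1{n_1+10^{-5}\sqrt{Rn_1}}. \]
\end{thm}

The numerical constants have not been optimized. The bound is less than $1+1/Q$ whenever $Q-n_1<10^{-5}\sqrt{Rn_1}$. This holds, for instance, for $H\times\R^k$ with $H$ any non-abelian rational Carnot group and $k$ large. In $\Heis^n$ we have $R=2n$, and the last two theorems give the following.

\begin{cor}[Least exponent in the Heisenberg group]\label{cor:heis}
For $n\ge5\cdot10^5$,
\[ 1+\frac1{2Q+2}\le\inf_{g\in\Heis^n}\alpha(g)\le1+\frac1{(1+10^{-6})Q}. \]
The lower bound holds for all $n$.
\end{cor}

\begin{remark}
Theorem 5.1 of \cite{LV} (we use the arXiv version) states that every non-abelian $G$ has points of exponent below $1+1/Q$. The argument given is that almost every point on the vertical axis of $\Heis^1$ has exponent $1$. However, $(0,0,c/q^2)$ has height at most $q$, not $q^2$. Heilbronn's theorem \cite{Hei}, that $\|q^2t\|<q^{-1/2+\epsilon}$ infinitely often, shows that every point of that axis has exponent at least $5/4$. So that argument produces no point below the Diophantine exponent, and we know of no earlier construction of one.
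\end{remark}

\subsection{Other approaches}
In Euclidean space, the model for Theorem \ref{thm:count} is Schmidt's counting theorem \cite{Sch}. Gallagher \cite{Gal} removed monotonicity from Khintchine's theorem in dimension at least two. The Duffin--Schaeffer problem was solved in \cite{PV,KM}, and for inhomogeneous and moving targets see \cite{AHR,HR}. The use of GCD sums to bound a variance goes back to G\'al \cite{G}. In our setting, an identity between transfer operators takes the place of Fourier series.

Most work on $\Heis^n$ uses heights that come from complex hyperbolic geometry. See Hersonsky--Paulin \cite{HP}, Zheng \cite{Z}, Ghosh--Nandi \cite{GN} and Burch--Hambrook \cite{BuH}. Seuret and Vigneron \cite{SV} study approximation by the dyadic points $\delta_{2^j}^{-1}p$. The sequence $q\mapsto\delta_qg$ is a polynomial orbit in the sense of Green and Tao \cite{GT}, whose theory does not aim at explicit exponents.

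Theorem \ref{thm:dirichlet}(1) rests on a version for convex bodies of the theorem of Baker and Harman \cite{BH} on quadratic forms modulo one. The use of quadratic congruences there comes from Schinzel, Schlickewei and Schmidt \cite{SSS}. It is well known in that subject that a small positive definite form avoids small values modulo one. Our counterexamples come from making such a form appear in the second layer of $G$.

\subsection{Questions}
Our results leave two evident gaps.

\begin{question}
Does every point of $\Heis^1$ have exponent at least $5/4$? More generally, for which small $n$ does $\Heis^n$ contain a point with $\alpha(g)<1+1/Q$?
\end{question}

\begin{question}
Can $2Q+2$ be replaced by $2Q-3$ in Theorem \ref{thm:dirichlet}(1)?
\end{question}

\subsection{Structure of the paper}
Theorems \ref{thm:count} and \ref{thm:jarnik} are proved in \S\ref{sec:metric}, Theorem \ref{thm:dirichlet} in \S\ref{sec:dirichlet}, and Theorem \ref{thm:low} in \S\ref{sec:low}. The three sections share only the definitions in \S\ref{sec:defs}.

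\subsection{Asymptotic notations}
The symbols $O$, $o$, $\ll$, $\asymp$ and $\sim$ have their usual meanings. Implied constants may depend on $G$, $d$, dimensions and an upper bound for $\psi$. In Theorem \ref{thm:count} they may depend on all the data, including $g$. For a real vector $x$, we write $|x|$ for the supremum norm, $|x|_2$ for the Euclidean norm, and $\|x\|$ for the supremum distance to the nearest integer vector. We put $e(t)=e^{2\pi it}$.

\section{The metric theory in Carnot groups}\label{sec:metric}
In this section we derive Theorems \ref{thm:count} and \ref{thm:jarnik} from one variance estimate.

\subsection{Carnot groups}\label{sec:defs}
We use the conventions of \cite[\S2.1]{LV}. A Carnot group is a connected, simply connected Lie group whose Lie algebra is stratified as $\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$, with $[\mathfrak g_1,\mathfrak g_i]=\mathfrak g_{i+1}$ and $\mathfrak g_{s+1}=0$. In exponential coordinates, $g=(x_1,\dots,x_s)$ with $x_i\in\R^{n_i}$. The dilation $\delta_\rho$ is the automorphism that multiplies $x_i$ by $\rho^i$, and $Q=\sum in_i$. The $i$th layer of $g*g'$ is $x_i+x_i'$ plus a polynomial in the lower layers.

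The group is \emph{rational} when coordinates have been fixed in which these polynomials have integer coefficients. The integer points then form a lattice $\Gamma$, with the half-open unit cube $\mathcal F$ as a fundamental domain. Lebesgue measure is a Haar measure, and it gives $X=\Gamma\backslash G$ mass $1$.

A \emph{homogeneous metric} is a left-invariant metric that induces the usual topology and is scaled by $\rho$ under $\delta_\rho$. The Carnot, gauge and weighted infinity metrics are examples. Any such metric has $d(0,g)\asymp\max_i|x_i|^{1/i}$, and its balls of radius $\rho$ have volume $V\rho^Q$.

The second layer of $g*g'$ is $x_2+x_2'+\Omega(x_1,x_1')$, where $\Omega=\frac12[\cdot,\cdot]$ is integral. Fix an integral linear functional $\chi\ne0$ on that layer, and put $\omega=\chi\circ\Omega$, $x=x_1$ and $t=\chi(x_2)$. Computing $p^{-1}*\delta_qg$, we find that $d(\delta_qg,\Gamma)\le\rho$ implies
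\begin{equation}\label{eq:twolayers}
|qx-a|\ll\rho,\qquad \|q^2t+q\,\omega(x,a)\|\ll\rho^2\qquad\text{for some }a\in\Z^{n_1}.
\end{equation}
In $\Heis^n$, with $\chi$ the vertical coordinate, \eqref{eq:twolayers} conversely implies $d(\delta_qg,\Gamma)\ll\rho$.

Finally, let $g\in G$ and $m\in\N$. The points $g'=\delta_m^{-1}(\gamma*g)$, $\gamma\in\Gamma$, are $O(1/m)$-dense in $G$, uniformly in $g$. They satisfy
\begin{equation}\label{eq:dense}
d(\delta_qg',\Gamma)\ge m^{-1}d(\delta_{mq}g',\Gamma)=m^{-1}d(\delta_qg,\Gamma).
\end{equation}

\subsection{A variance estimate}
Since $\delta_m\Gamma$ has index $m^Q$ in $\Gamma$, the dilation $\delta_m$ induces a measure-preserving covering of $X$ of degree $m^Q$. Thus $U_mf=f\circ\delta_m$ is an isometry of $L^2(X)$, with adjoint
\[ U_m^*f(g)=m^{-Q}\sum_{\gamma\in\delta_m\Gamma\backslash\Gamma}f\bigl(\delta_m^{-1}(\gamma*g)\bigr). \]

\begin{lemma}\label{lem:commute}
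If $k=\lcm(q,q')$, then $\langle U_qf,U_{q'}f'\rangle=\langle U_{k/q}^*f,U_{k/q'}^*f'\rangle$.
\end{lemma}

\begin{proof}
Let $a,b$ be coprime. If $\gamma\in\Gamma$ and $\delta_b\gamma\in\delta_a\Gamma$, then $\gamma\in\delta_a\Gamma$, as one sees coordinate by coordinate. So $\delta_b$ permutes the cosets in $\delta_a\Gamma\backslash\Gamma$, and the formula above gives $U_a^*U_b=U_bU_a^*$. Take $a=k/q$ and $b=k/q'$. Cancelling the isometry $U_{\gcd(q,q')}$ gives
\[ \langle U_qf,U_{q'}f'\rangle=\langle U_bf,U_af'\rangle=\langle U_bU_a^*f,f'\rangle=\langle U_a^*f,U_b^*f'\rangle.\qedhere \]
\end{proof}

Define $f_{\rho,z}(g)=\#\{p\in\Gamma:d(g,p*z)<\rho\}$. This is a function on $X$ with mean $V\rho^Q$. Put $\Delta_{\rho,z}=f_{\rho,z}-V\rho^Q$.

\begin{lemma}\label{lem:transfer}
Uniformly in $m$, $\rho$ and $z$,
\[ \|U_m^*\Delta_{\rho,z}\|_{L^2}\ll\rho^{Q/2}m^{-Q/2}+\rho^{Q-1}m^{-1}. \]
\end{lemma}

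\begin{proof}
First let $m=1$. We may take $g,z\in\mathcal F$. Then $d(g,p*z)=d(0,p*h)+O(1)$ for every $h\in\mathcal F$. So the union of the tiles $p*\mathcal F$ counted by $f_{\rho,z}(g)$ lies between two balls of radii $\rho\pm O(1)$. For $\rho\ge1$ this gives $\Delta_{\rho,z}\ll\rho^{Q-1}$. For $\rho\le1$ it gives $f_{\rho,z}\ll1$, and hence $\|\Delta_{\rho,z}\|_{L^2}^2\ll\rho^Q$.

For general $m$, unfolding gives
\[ \langle U_m\phi,f_{\rho,z}\rangle=\int_{B(z,\rho)}\phi\circ\delta_m=m^{-Q}\int_{B(\delta_mz,m\rho)}\phi . \]
Hence $U_m^*\Delta_{\rho,z}=m^{-Q}\Delta_{m\rho,\delta_mz}$, and the first case applies.
\end{proof}

We will use G\'al's theorem \cite{G}: for every finite $I\subset\N$,
\[ \sum_{q,q'\in I}\frac{\gcd(q,q')}{\lcm(q,q')}\ll \#I\cdot\mathcal L(\#I)^2,\qquad\text{where }\mathcal L(x)=\log\log(x+16). \]

\begin{prop}\label{prop:variance}
Suppose $Q\ge3$ and $\psi$ is bounded. For finite $I\subset\N$, put $\Psi_I=\sum_{q\in I}\psi(q)^Q$. Then
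\[ \Bigl\|\sum_{q\in I}U_q\Delta_{\psi(q),z_q}\Bigr\|_{L^2}\ll\Psi_I^{1/2}\mathcal L(\Psi_I). \]
\end{prop}

\begin{proof}
Let $a_q=\psi(q)^{Q/2}$ and $b_q=\psi(q)^{Q-1}$ on $I$, and extend both by zero. By Lemmas \ref{lem:commute} and \ref{lem:transfer}, the square of the left side is
\[ \ll\sum_{k\ge1}\Bigl(\sum_{qm=k}a_qm^{-Q/2}\Bigr)^2+\sum_{k\ge1}\Bigl(\sum_{qm=k}b_qm^{-1}\Bigr)^2. \]
The first sum is at most $\zeta(Q/2)^2\Psi_I$, by the triangle inequality in $\ell^2$. The second equals
\[ \zeta(2)\sum_{q,q'}b_qb_{q'}\frac{\gcd(q,q')}{\lcm(q,q')}, \]
and its square root is a seminorm in $b$. Split $b$ over the sets $I_j=\{q\in I:2^{-j-1}<\psi(q)\le2^{-j}\}$, where $j\ge-O(1)$. We have $\#I_j\ll2^{jQ}\Psi_I$. So G\'al's theorem bounds the seminorm by a constant times
\[ \Psi_I^{1/2}\sum_j2^{-j(Q/2-1)}\mathcal L(2^{jQ}\Psi_I)\ll\Psi_I^{1/2}\mathcal L(\Psi_I).\qedhere \]
\end{proof}

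\subsection{Counting solutions}
As in \cite{LV}, we pass to an almost-everywhere statement by a standard lemma.

\begin{lemma}[{\cite[Lemma 1.5]{Har}}]\label{lem:harman}
Let $F_q\ge0$ be functions on a probability space, with uniformly bounded means $\bar F_q\le\phi_q$. Suppose that $\Phi(N)=\sum_{q\le N}\phi_q\to\infty$, and that $\sum_{q\in I}F_q$ has variance $O(\sum_{q\in I}\phi_q)$ uniformly over intervals $I$. Then almost surely
\[ \sum_{q\le N}(F_q-\bar F_q)\ll\Phi(N)^{1/2}(\log\Phi(N))^{3/2+\epsilon}. \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The count $A$ is the sum of the functions $F_q=U_qf_{\psi(q),z_q}$. A rational point lies in $\delta_q^{-1}\Gamma$ exactly when its height divides $q$, as one checks prime by prime. By M\"obius inversion, $A^*$ is the sum of the functions
\[ F_q^*=\sum_{k\mid q}\mu(k)U_{q/k}f_{\psi(q)/k,0}. \]
The means of $F_q$ and $F_q^*$ are the summands of the stated main terms. This settles the case where $\Psi$ is bounded.

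For each $k$, apply Proposition \ref{prop:variance} to the function $q\mapsto\psi(kq)/k$ on $\{q:kq\in I\}$. Since $\sum k^{-Q/2}<\infty$, we find that $\sum_IF_q^*$, like $\sum_IF_q$, has variance $O(\Psi_I\mathcal L(\Psi_I)^2)$. Put $\phi_q=V\psi(q)^Q\mathcal L(\Psi(q))^2$. At least half of $\Psi_I$ comes from those $q$ with $\Psi(q)\ge\Psi_I/2$, so both variances are $O(\sum_I\phi_q)$. As $\Phi\le V\Psi\mathcal L(\Psi)^2$, Lemma \ref{lem:harman} with a smaller $\epsilon$ completes the proof.
\end{proof}

\subsection{Hausdorff measures}
We use the mass transference principle \cite[Theorem 3]{BV} in the following form. In a locally compact Ahlfors $Q$-regular space, let $B(x_i,\rho_i)$ be balls with $\rho_i\to0$, and let $0<t<Q$. If $\limsup B(x_i,\rho_i^{t/Q})$ is conull, then $\limsup B(x_i,\rho_i)$ has infinite $\mathcal H^t$-measure.

\begin{proof}[Proof of Theorem \ref{thm:jarnik}]
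(1) A bounded set contains $O(q^Q)$ points of $\delta_q^{-1}\Gamma$, which gives the convergence case. In the divergence case, we may decrease $\psi$ so that $\tilde\psi(q)=q(\psi(q)/q)^{t/Q}\le1$ while the series still diverges. That series is $\sum\tilde\psi(q)^Q$, so $W(\tilde\psi)$ is conull. Apply the principle to the balls $B(\delta_q^{-1}p,\psi(q)/q)$ whose centers are within distance $q$ of the origin.

(2) The endpoint follows from Theorem \ref{thm:count}. For $\alpha>1+1/Q$, put $t=(Q+1)/\alpha$. By (1), the set $\{\alpha(g)\ge\alpha\}$ has dimension $t$ and infinite $\mathcal H^t$-measure, while $\{\alpha(g)>\alpha\}$ is $\mathcal H^t$-null.

(3) Fix $\beta$ with $\alpha<\beta<1+1/Q$. Our set is covered by the countably many sets
\[ E=\{g:d(g,\delta_q^{-1}\Gamma)\ge q^{-\beta}\text{ for all }q>N_0\}. \]
Let $N\ge N_0$, $\rho=\frac12(2N)^{-\beta}$, $I=(N,2N]$, and $\psi(q)=q\rho$ on $I$. Then $\sum_IU_qf_{\psi(q),0}$ vanishes on the $\rho$-neighborhood of $E$, and $\Psi_I\asymp\rho^{Q-(Q+1)/\beta}$. By Proposition \ref{prop:variance} and Chebyshev's inequality, this neighborhood has measure at most $\rho^{(Q+1)/\beta-Q-o(1)}$ in any fixed ball. So bounded parts of $E$ have upper box dimension at most $2Q-(Q+1)/\beta$. Now let $\beta\to\alpha$.
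\end{proof}

\section{Dirichlet's theorem}\label{sec:dirichlet}
Here we prove Theorem \ref{thm:dirichlet}. Both parts treat the second expression in \eqref{eq:twolayers} as a quadratic form in $(q,a)$.

\subsection{Lower bound for the exponent: quadratic forms modulo one}

\begin{lemma}[cf.\ \cite{SSS}]\label{lem:congruence}
Let $P$ be an integer-valued quadratic form on a lattice of rank $l$, and let $m\in\N$. Then $m$ divides $P$ on a sublattice of index at most $m^{\lfloor l/2\rfloor+1}$.
\end{lemma}

\begin{proof}
Suppose $m$ is prime. Modulo $m$, let $Y$ be a maximal subspace on which $P$ vanishes. A complement of $Y$ in $Y^\perp$ has dimension at least $l-2\dim Y$ and contains no nontrivial zero of $P$. By Chevalley's theorem, $l-2\dim Y\le2$. The preimage of $Y$ is then the required sublattice. On it $P/m$ is integer-valued, so the general case follows by induction on the number of prime factors.
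\end{proof}

\begin{prop}[cf.\ \cite{BH}]\label{prop:forms}
For odd $k$ there is a constant $C$ with the following property. Let $0<\rho\le1/2$, and let $K\subset\R^k$ be a symmetric convex body of volume at least $C\rho^{-k-5}$. Then for every real quadratic form $F$ there is a nonzero $v\in K\cap\Z^k$ with $\|F(v)\|\le\rho^2$.
\end{prop}

\begin{proof}
By Minkowski's second theorem, there are independent integer vectors $v_1,\dots,v_j$, with $j\le k$, and numbers $M_i\ge1$ such that $\sum c_iv_i\in K$ whenever $|c_i|\le M_i$, and such that $M=\prod M_i\gg C\rho^{-k-5}$. So we may work in the box $\prod[-M_i,M_i]\subset\R^j$. Let $D$ be the diagonal matrix with entries $M_i$. Fix a smooth $W:\R^j\to[0,1]$ that is supported in $[-1,1]^j$ and equals $1$ on $[-\frac12,\frac12]^j$. Put
\[ S(h)=\sum_{v\in\Z^j}W(D^{-1}v)\,e(hF(v)), \]
so that $S(0)\asymp M$.

Suppose there is no solution. The Selberg minorant of $[-\rho^2,\rho^2]$ of degree $\lfloor\rho^{-2}\rfloor$ has mean at least $\rho^2$, and its Fourier coefficients have modulus at most $3\rho^2$ \cite[Chapter 1]{Mon}. Summing it over the values $F(v)$, with our weights, gives
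\[ \rho^2S(0)-6\rho^2\sum_{1\le h\le\rho^{-2}}|S(h)|\le1. \]
Hence $|S(h)|\gg\rho^2M$ for some $1\le h\le\rho^{-2}$.

Write $2hF(v)=v\cdot Bv$ with $B$ symmetric, and consider the lattice
\[ \Lambda=\bigl\{z=\bigl(D^{-1}v,\,D(Bv-w)\bigr):v,w\in\Z^j\bigr\}\subset\R^{2j}. \]
Let $\lambda_1,\dots,\lambda_l$ be those of its Euclidean successive minima that are less than $1$. For $Y\ge1$, the lattice has $O(Y^{2j}/(\lambda_1\cdots\lambda_l))$ points of length at most $Y$. Weyl differencing and Poisson summation give
\begin{align*}
|S(h)|^2&\le\sum_v\Bigl|\sum_yW(D^{-1}(y+v))W(D^{-1}y)\,e(y\cdot Bv)\Bigr|\\
&\ll M\sum_{z\in\Lambda}(1+|z|_2)^{-2j-1}\ll\frac{M}{\lambda_1\cdots\lambda_l}.
\end{align*}
So $\lambda_1\cdots\lambda_l\ll\rho^{-4}/M$, and in particular $l\ge1$. The standard symplectic form takes the integer values $v'\cdot w-v\cdot w'$ on $\Lambda$. Vectors of length less than $1$ therefore span an isotropic subspace, and $l\le j\le k$.

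Apply Lemma \ref{lem:congruence} to the form $v\cdot w$, on the lattice generated by vectors attaining these $l$ minima. Minkowski's first theorem then gives $z\ne0$ with $2h\mid v\cdot w$ and
\[ \Bigl(\frac{|z|_2}{h^{1/2}\rho}\Bigr)^l\ll\frac{h^{\lfloor l/2\rfloor+1-l/2}\rho^{-l-4}}{M}\le\frac{\rho^{-k-5}}M\ll\frac1C. \]
The middle inequality uses $h\le\rho^{-2}$, and the fact that $l\le k-1$ when $l$ is even. For large $C$ we get $|z|_2<h^{1/2}\rho\le1$. Thus $v$ lies in the box. It is nonzero, since otherwise $|z|_2=|Dw|_2\ge1$. Finally, $|2hF(v)-v\cdot w|\le|z|_2^2<h\rho^2$. So $\|F(v)\|<\rho^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}(1)]
We may assume that $N$ is large. Apply Proposition \ref{prop:forms} with $k=2n+1$, $F(q,a)=q^2t+q\omega(x,a)$ and
\[ K=\{(q,a):|q|\le N,\ |qx-a|\le\rho\}. \]
The volume is at least $N\rho^{2n}$, so we can take $\rho\asymp N^{-1/(4n+6)}$. The resulting vector has $q\ne0$ because $\rho<1$, and we may change its sign so that $q>0$. Then \eqref{eq:twolayers} holds.
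\end{proof}

\subsection{Upper bound for the exponent: a definite form}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}(2)]
Let $\chi$ be the first coordinate of the second layer. Write $\omega(x,a)=a\cdot Jx$, with $J$ integral and antisymmetric. Let $\rho$ be small and put $T=c\rho^{-2}$, where $c>0$ is a small constant. Choose distinct primes $\ell_1,\dots,\ell_{n_1}$ in $[T,2T]$. Let $S$ be the symmetric integer matrix with diagonal entries $2\ell_i$ for which $P=S+J$ is upper triangular. The quadratic form $E(u)=\frac12u\cdot Su$ is integral, and $E(u)\asymp T|u|^2$.

The abelian group $P^{-1}\Z^{n_1}/\Z^{n_1}$ has order $\prod2\ell_i$, so it contains an element $x$ of order $\prod\ell_i\ge T^{n_1}$. Put $t=E(x)+1/(4N^2)$. For integers $q,a$ and $u=qx-a$, we have $Pu\in\Z^{n_1}$. Since $Jx\equiv-Sx\pmod{\Z^{n_1}}$, we also have
\[ q^2t+q\,\omega(x,a)\equiv E(u)+\frac{q^2}{4N^2}\pmod1. \]

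Suppose that $q\le N$ satisfies \eqref{eq:twolayers}. For small $c$, both terms on the right lie in $[0,1/4]$, so both are $O(\rho^2)$. It follows that $q\ll\rho N$ and $|Pu|\ll T^{1/2}\rho=c^{1/2}$. For small $c$ this forces $u=0$, so $\prod\ell_i$ divides $q$. Only $O(N\rho^{2n_1+1})$ values of $q$ remain.

Choose the other coordinates of $g$ uniformly in $[0,1)$, and fix one of the remaining $q$. If $d(\delta_qg,p)\le\rho$, then the layers of $p$ below the $i$th are determined by those of $g$. Given these layers, each random coordinate $y$ of the $i$th layer must satisfy a condition $\|q^iy+\text{const}\|\ll\rho^i$. By Fubini's theorem, the probability that $d(\delta_qg,\Gamma)\le\rho$ is $O(\rho^{Q-n_1-2})$. Summing over $q$ gives $O(N\rho^{Q+n_1-1})$, which is less than $1$ when $\rho$ is a small multiple of $N^{-\theta}$.

For the last assertion, let $O_N$ be the open set where the minimum exceeds $N^{-\theta}/\log N$. By \eqref{eq:dense}, each union $\bigcup_{N\ge N_0}O_N$ is dense. Baire's theorem finishes the proof.
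\end{proof}

\section{Points of small exponent}\label{sec:low}
It remains to prove Theorem \ref{thm:low}. We will choose most of the horizontal coordinates so that, at each scale, all their good approximations are combinations of a few terms of one rapidly growing sequence. The other horizontal coordinates then give enough freedom to make the quadratic form in \eqref{eq:twolayers} positive definite modulo one on these combinations, at all scales together.

\subsection{Reduction to a Euclidean statement}

\begin{prop}\label{prop:main}
Let $r\ge100$ and $1\le m\le D$ be integers with
\begin{equation}\label{eq:params}
D\ge40(r+1),\qquad mD\ge10r(r+1).
\end{equation}
Put $\kappa=D+r/20$, and let $\pi:\R^D\to\R^m$ be the projection to the first $m$ coordinates. There is $\xi\in\R^D$ with the following property. For every linear form $L_0$ on $\R^D$ there is $y\in\R^m$ such that, with $L(u)=L_0(u)+y\cdot\pi u$, the system
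\begin{equation}\label{eq:system}
u=q\xi-a,\qquad|u|\le q^{-1/\kappa},\qquad\|qL(u)\|\le q^{-2/\kappa}
\end{equation}
has only finitely many solutions $(q,a)\in\N\times\Z^D$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:low}, given Proposition \ref{prop:main}]
Set
\[ m=\lceil R/10^6\rceil,\qquad D=n_1-m,\qquad r=\lfloor\sqrt{mn_1}/4\rfloor. \]
Then $2m\le R$, $m\le\sqrt{mn_1}/700$ and $250\le r\le n_1/2800$. So \eqref{eq:params} holds, and
\[ \kappa\ge n_1+\bigl(\tfrac1{81}-\tfrac1{700}\bigr)\sqrt{mn_1}\ge n_1+10^{-5}\sqrt{Rn_1}. \]

The rank $R$ is attained on an open cone of functionals, hence by an integral $\chi$. By the normal form for integral alternating forms, there is a splitting $\Z^{n_1}=\Z^D\times\Z^m$ in which
\[ \omega\bigl((\xi,\zeta),(\xi',\zeta')\bigr)=\omega_0(\xi,\xi')+\pi\xi\cdot E\zeta'-\pi\xi'\cdot E\zeta. \]
Here $\omega_0$ is alternating and $E$ is a nonsingular diagonal integer matrix. Take $\xi$ from the proposition, and take the vector $y$ that it provides for $L_0=-\omega_0(\xi,\cdot)$. Put $\zeta=\frac12E^{-1}y$. Let $g$ be any point with first layer $x=(\xi,\zeta)$ and with $t=\pi\xi\cdot E\zeta$.

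For $(a,b)\in\Z^D\times\Z^m$, put $u=q\xi-a$ and $w=q\zeta-b$. Expanding gives
\[ q^2t+q\,\omega(x,(a,b))=\pi a\cdot Eb-\pi u\cdot Ew+qL(u). \]
So by \eqref{eq:twolayers}, $d(\delta_qg,\Gamma)\le\rho$ implies that $|u|\ll\rho$ and $\|qL(u)\|\ll\rho^2$ for some $a$. If $\alpha(g)>1+1/\kappa$, this yields infinitely many solutions of \eqref{eq:system}. Hence $\alpha(g)\le1+1/\kappa$. By \eqref{eq:dense}, the same bound holds on a dense set.
\end{proof}

\subsection{A Riesz product}
From now on, implied constants depend on $r$, $m$ and $D$. Put
\[ \lambda=1+\frac1r,\qquad T_k=\exp(\lambda^k),\qquad q_k=\lfloor T_k^\kappa\rfloor,\qquad B_k=\lfloor T_k^{3/2}\rfloor,\qquad\nu=\frac\kappa{r+1}. \]
Then
\begin{equation}\label{eq:growth}
\lambda\le1.01,\qquad2\le\lambda^r<3,\qquad\nu\ge40,\qquad q_k/q_{k-1}\sim T_k^\nu.
\end{equation}
We use only indices $k\ge k_0$, where $k_0$ is so large that
\begin{equation}\label{eq:gaps}
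\sum_{i<k}4B_iq_i<\frac{q_k}2,\qquad4B_k+1\le(q_k/q_{k-1})^{1/10}.
\end{equation}

For $b=1,2$, let $\Sigma_b$ be the set of finite sums $\sum c_kq_k$ with integers $|c_k|\le bB_k$. By \eqref{eq:gaps}, the \emph{digits} $c_k$ of an element $z\in\Sigma_2$ are unique. If $c_k$ is the top nonzero digit, then
\begin{equation}\label{eq:top}
q_k/2\le|z|\le3B_kq_k.
\end{equation}
For $z\in\Z$ and $T\ge1$, define
\[ \ell(z,T)=\#\{1\le l\le T:lz\in\Sigma_1\}. \]
Call $z$ \emph{$T$-resonant} if $\ell(z,T)\ge T^{9/10}$.

\begin{lemma}\label{lem:resonant}
Let $T$ be large and let $q\in\N$ be $T$-resonant. Then there is an integer $1\le h\le2T^{1/10}$ such that $hq=\sum c_kq_k$, with integers $c_k\ll B_kT^{-4/5}$.
\end{lemma}

\begin{proof}
Two of the integers counted by $\ell(q,T)$ differ by some $1\le h\le2T^{1/10}$, so $hq\in\Sigma_2$. At least $T^{4/5}/2$ of them lie in one class modulo $h$. Subtracting the least of these, we obtain a set $J$ of at least $T^{4/5}/2$ integers in $[0,T]$ with $jhq\in\Sigma_2$ for all $j\in J$.

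Let $z\in\Sigma_2$ be any nonzero element with $Jz\subset\Sigma_2$, and let $c_k$ be its top digit. We claim that $c_k\ll B_kT^{-4/5}$ and that $J(z-c_kq_k)\subset\Sigma_2$. The lemma follows by removing the digits of $hq$ one at a time.

Distinct multiples of $z$ differ by at least $q_k/2$. By \eqref{eq:gaps}, an element of $Jz$ is therefore determined by its digits in positions $\ge k$. Let $k'$ be the largest index with $q_{k'}\le6TB_kq_k$. By \eqref{eq:top}, the digits above $k'$ vanish. Hence
\[ T^{4/5}/2\le\prod_{i=k}^{k'}(4B_i+1)\le5B_k(6TB_k)^{1/10}. \]
This gives $B_k\gg T^{7/11}$, so $T_k\ge T^{1/3}$ for large $T$.

Now $TB_k\le T_k^5$, and \eqref{eq:growth} shows that $k'=k$ and $T|z-c_kq_k|<q_k/2$. For $j\in J$, the $k$th digit of $jz$ must therefore be $jc_k$, and the lower digits represent $j(z-c_kq_k)$. This proves the second claim. It also gives $j|c_k|\le2B_k$, and taking $j=\max J\gg T^{4/5}$ proves the first.
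\end{proof}

Let $K_k$ be the Fej\'er--Korovkin kernel of degree $B_k$. It is an even nonnegative trigonometric polynomial with mean $1$, and $1-\widehat K_k(1)\ll B_k^{-2}$. Let $\sigma$ be the Riesz product $\prod_kK_k(q_k\theta)\,d\theta$ on $\R/\Z$. This is a probability measure whose Fourier transform vanishes off $\Sigma_1$, and $\widehat\sigma(q_k)=\widehat K_k(1)$. Consequently
\begin{equation}\label{eq:near}
\int\|q_k\theta\|^2\,d\sigma(\theta)\ll B_k^{-2}.
\end{equation}
Majorizing an interval by a multiple of a Fej\'er kernel of degree at most $T$, we also get, for fixed $C\ge1$,
\begin{equation}\label{eq:anti}
\sigma\{\theta:\|z\theta\|\le C/T\}\ll_C\frac{1+\ell(z,T)}T.
\end{equation}

Choose the coordinates of $\xi\in[0,1)^D$ independently with law $\sigma$. Let $u_k$ be a shortest representative of $q_k\xi$ modulo $\Z^D$. For large $T$, define $K=K(T)$ by $T_K\le T<T_{K+1}$. By \eqref{eq:growth},
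\begin{equation}\label{eq:range}
T_{K+1}\le T^{1.01},\qquad T(3T)^\kappa<q_{K+2}/2.
\end{equation}

\begin{lemma}\label{lem:random}
Almost surely, the following hold.
\begin{enumerate}
\item For all large $k$, we have $|u_k|\le k/B_k$.
\item For all large $i$, and all integers $h_j$ $(i-r<j\le i)$ with $0<\max|h_j|\le T_i^2$, we have $\bigl|\sum_jh_j\pi u_j\bigr|\ge T_i^{-\nu/4}$.
\item For every large power $T$ of $2$, at most $T^{r/20+1}$ integers $1\le q\le(3T)^\kappa$ satisfy $\|q\xi\|\le(r+1)/T$ without being $T$-resonant.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we show that the probabilities of failure are summable.

(1) By \eqref{eq:near}, the probability of failure is $O(k^{-2})$.

(2) Put $z=\sum h_jq_j$, and let $k$ be the largest index with $h_k\ne0$. By \eqref{eq:growth}, both $q_k/q_{k-1}$ and $q_{k+1}/q_k$ exceed $T_i^{\nu/3}$. Hence $q_k/2\le|z|\le2T_i^2q_k$. Since $2+\nu/4<\nu/3$, we have $|lz|<q_{k+1}/2$ for $l\le T_i^{\nu/4}$. If such a multiple lies in $\Sigma_1$, then \eqref{eq:top} gives $l\le6B_k$. So $\ell(z,T_i^{\nu/4})\ll T_i^{3/2}$.

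We have $\sum h_j\pi u_j\equiv z\,\pi\xi\pmod{\Z^m}$. Apply \eqref{eq:anti} to each of the $m$ coordinates, and sum over the $O(T_i^{2r})$ choices of $(h_j)$. The probability of failure is
\[ \ll T_i^{2r-m(\nu/4-3/2)}\le T_i^{-1/2}, \]
because $\nu/4-3/2\ge\nu/5+1/2$ and $m\nu\ge10r$.

(3) We bound the expected number of such $q$ by \eqref{eq:anti}. Those with $\ell(q,T)=0$ contribute $O(T^{\kappa-D})=O(T^{r/20})$. If $\ell(q,T)\ge1$, then $lq\in\Sigma_1$ for some $l\le T$, and by \eqref{eq:range} this multiple has no digit above $K+1$. The number of such $q$ is at most
\[ T\prod_{k\le K+1}(2B_k+1)\le T\cdot T_{K+1}^{3(r+1)/2+o(1)}\le T^{2r}. \]
Each of them that is not resonant contributes $O(T^{-D/10})=O(T^{-4r})$. So the expectation is $O(T^{r/20})$, and the probability of failure is $O(1/T)$.
\end{proof}

\subsection{The good approximations of $\xi$}
Fix $\xi$ as in Lemma \ref{lem:random}. Part (3) of that lemma allows some exceptions. The next lemma removes them, using the fact that one exception would produce many more by translation.

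\begin{lemma}\label{lem:structure}
Let $T$ be a large power of $2$. Suppose that $1\le q\le(2T)^\kappa$, $a\in\Z^D$, and that $u=q\xi-a$ has $|u|\le1/T$. Then there are integers $1\le h\le2T^{1/10}$ and $c_k\ll B_kT^{-4/5}$ such that
\[ hq=\sum_kc_kq_k,\qquad hu=\sum_kc_ku_k, \]
where both sums are over $K+1-r<k\le K+1$.
\end{lemma}

\begin{proof}
Let $S$ be the set of sums $\sum_{K-r<k<K}s_kq_k$ with integers $0\le s_k\le B_k/(kT)$. Each $s\in S$ has $0\le s\le q_K\le T^\kappa$ and $\|s\xi\|\le r/T$. Since $T_{K+1-j}\ge T^{1-j/r}$,
\[ \frac{\log\#S}{\log T}\ge\sum_{2\le j\le r/3}\Bigl(\frac12-\frac{3j}{2r}\Bigr)-o(1)\ge\frac r{12}-1-o(1). \]
For $r\ge100$ and large $T$, this exceeds $r/20+1$. So by Lemma \ref{lem:random}(3), some $q+s$ is $T$-resonant. Apply Lemma \ref{lem:resonant} to $q+s$ and subtract $hs$. This gives $hq=\sum c_kq_k$ with $c_k\ll B_kT^{-4/5}$.

Suppose $c_k\ne0$. Then $k\le K+1$ by \eqref{eq:top} and \eqref{eq:range}. Also $T_k\gg T^{8/15}$, whereas $T_{K+1-r}\le T^{0.505}$, so $k>K+1-r$. Finally, $hu$ and $\sum c_ku_k$ are congruent modulo $\Z^D$. Both are $o(1)$, by Lemma \ref{lem:random}(1), so they are equal.
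\end{proof}

\subsection{Making the form definite}
We use the classical transference theorem (see \cite[Chapter XI]{Cas}) in the following form. There is a constant $C_r$ such that, if a symmetric convex body $\mathcal K\subset\R^r$ has $\max_{x\in\mathcal K}h\cdot x\ge C_r$ for all nonzero $h\in\Z^r$, then $\mathcal K+\Z^r=\R^r$.

\begin{lemma}\label{lem:y}
Given $L_0$, there is $y\in\R^m$ such that, for all large $i$ and all $i-r<j<i$,
\[ \|q_iL(u_i)-1/B_i\|\ll T_i^{-2},\qquad\|q_iL(u_j)+q_jL(u_i)\|\ll T_i^{-2}. \]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:random}(2), the transference theorem applies for large $i$ to
\[ \mathcal K=\bigl\{(\eta\cdot\pi u_j+\epsilon_j)_{i-r<j\le i}:\ |\eta|\le C_rT_i^{\nu/4},\ |\epsilon_j|\le C_rT_i^{-2}\bigr\}. \]
So we can prescribe the $r$ numbers $\eta\cdot\pi u_j$ modulo one, to within $O(T_i^{-2})$, using some $\eta\in\R^m$ with $|\eta|\ll T_i^{\nu/4}$.

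We take $y=\sum_{i\ge i_0}\eta_i/q_i$, choosing such vectors $\eta_i$ in order. The term $\eta_i/q_i$ adds $\eta_i\cdot\pi u_i$ to $q_iL(u_i)$. For $i-r<j<i$, it adds
\[ \eta_i\cdot\pi u_j+O(|\eta_i|q_{i-1}/q_i)=\eta_i\cdot\pi u_j+O(T_i^{-3\nu/4}) \]
to $q_iL(u_j)+q_jL(u_i)$. So, whatever the earlier terms are, we can choose $\eta_i$ so that the partial sum satisfies the $r$ conditions with index $i$. The later terms change these quantities by $O(\sum_{i'>i}T_{i'}^{-3\nu/4})=O(T_i^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $y$ from Lemma \ref{lem:y}. Suppose that $(q,a)$ solves \eqref{eq:system} with $q$ large. Let $T$ be the power of $2$ with $T^\kappa\le q<(2T)^\kappa$, and take $h$ and $c_k$ from Lemma \ref{lem:structure}. On the one hand,
\begin{equation}\label{eq:small}
\|h^2qL(u)\|\le h^2T^{-2}\le4T^{-1.8}.
\end{equation}

On the other hand, put $Z=\sum c_i^2/B_i$. The indices involved differ by less than $r$, so Lemma \ref{lem:y} gives
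\[ h^2qL(u)=\sum_{i,j}c_ic_jq_iL(u_j)\equiv Z+O\Bigl(\sum_{j\le i}T_i^{-2}|c_ic_j|\Bigr)\pmod1. \]
For $j\le i$ we have $T_i^{-2}\le T_i^{-1/2}(B_iB_j)^{-1/2}$, so the error term is $o(Z)$. The $c_i$ are not all zero, and $B_{K+1}\le T^{1.515}$. Therefore
\[ T^{-1.515}\le Z\ll B_{K+1}T^{-1.6}=o(1). \]
Hence $\|h^2qL(u)\|=(1+o(1))Z\gg T^{-1.515}$, which contradicts \eqref{eq:small}.
\end{proof}

\end{document}
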